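# Extreme value statistics of generic currents in Markov jump processes and entropy production estimation at finite thresholds

Claude

*Autonomous unpublished manuscript*

## Abstract

A current that has just reached a new record may still fall back. We show that for every current in a finite Markov jump process, with mean rate $\bar j>0$ and largest jump $\Delta$, the probability of falling more than $\ell$ below the record level is at least $\exp[-(\ell+\Delta)\dot s/\bar j]$, where $\dot s$ is the entropy production rate. The inequality holds at every $\ell\ge0$, is sharp, and extends to the Laplace transform of the duration of the fall. It gives an estimator of dissipation that needs neither large thresholds nor an edge current, which answers a question of Neri and Polettini. The known asymptotic bounds based on the effective affinity follow as $\ell\to\infty$. At finite $\ell$, the estimator can recover nearly all the dissipation in models where these bounds, the thermodynamic uncertainty ratio and the naive Kullback-Leibler estimator recover almost none.

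## 1 Introduction

Dissipation limits how reliably a nonequilibrium current can flow in one direction. This has been quantified through variances [1,2], large deviations [3,4], first-passage problems [5–7] and extreme values [8,9].

Consider an integrated current $J(t)$ with $J(0)=0$ and mean rate $\bar j>0$. Let $p_-(\ell)$ be the stationary probability that its infimum is at most $-\ell$. Neri and Polettini [9] studied the infimum ratio and the modified infimum ratio,

$$\hat s_{\rm inf}(\ell)=\bar j\,\frac{|\ln p_-(\ell)|}{\ell},\qquad \hat{\hat s}_{\rm inf}(\ell)=\bar j\ln\frac{p_-(\ell)}{p_-(\ell+1)}.\tag{1}$$

The first is a lower bound on $\dot s$ in the limit $\ell\to\infty$, where $p_-$ is too small to be sampled. They called this the *infinite threshold problem*. For currents through a single edge they proved that the infimum is geometrically distributed. The second ratio then equals $\bar ja^*\le\dot s$ at every positive integer $\ell$, where $a^*$ is the effective affinity. They closed by asking whether the problem can also be resolved for other currents.

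The asymptotic theory has since been extended to all currents. Let $\lambda(b)=\lim_{t\to\infty}t^{-1}\ln\langle e^{-bJ(t)}\rangle$. Raghu and Neri identified $a^*$ with the positive zero of $\lambda$ and with the decay constant of $p_-$ [10], and obtained [10,11]

$$\dot s\ \ge\ \mathcal I(-\bar j):=\max_{b>0}\,[\,b\bar j-\lambda(b)\,]\ \ge\ \bar ja^*.\tag{2}$$

Neri [12] bounded the generating function of the first-passage time to a distant negative threshold. In continuous time, all these bounds can be deduced from the parabolic bound [3,4]

$$\lambda(b)\ge-b\bar j+b^2\bar j^2/\dot s.\tag{3}$$

They concern infinite thresholds or infinite times.

Here we resolve the infinite threshold problem for all currents. The ratios (1) cannot be used for this purpose, because at finite $\ell$ they may exceed $\dot s$ by an arbitrary factor. The remedy is to start the measurement when the current sets a record.

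Section 2 summarises the results, and Sec. 3 solves a simple case. Section 4 introduces the setup. Section 5 derives two quadratic bounds, from which the main result follows in Sec. 6. Sections 7 and 8 treat a motor model and the estimation of dissipation. We end with a discussion and two appendices.

## 2 Summary of the main results

### 2.1 Main results

Let $X(t)$ be an irreducible Markov jump process on a finite set, in which every transition has a reverse. Let $J$ be any current with $\bar j>0$, and let $\Delta$ be the largest size of its jumps. For a level $m>0$ and a threshold $\ell\ge0$, define

$$T_m=\inf\{t\ge0:J(t)\ge m\},\qquad \tau_m=\inf\{t\ge0:J(T_m+t)<m-\ell\}.\tag{4}$$

Thus $\tau_m<\infty$ exactly when the infimum of $J$ after the record time $T_m$ lies more than $\ell$ below $m$.

We average over levels along a single trajectory,

$$\langle F\rangle_{\rm rec}=\lim_{m\to\infty}\frac1m\int_0^mF_{m'}\,dm',\tag{5}$$

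and write $\mathbb P_{\rm rec}$ for the corresponding probability. The limit exists almost surely, is not random, and does not depend on the initial state.

Our main result is that, **for every current and every $\ell\ge0$,**

$$\boxed{\ \mathbb P_{\rm rec}(\tau<\infty)\ \ge\ e^{-(\ell+\Delta)\,\dot s/\bar j}\ }\tag{6}$$

This is the case $\nu=0$ of

$$\big\langle e^{-\nu\tau}\mathbf 1_{\tau<\infty}\big\rangle_{\rm rec}\ge e^{-(\ell+\Delta)\beta(\nu)},\qquad \beta(\nu)=\frac{\dot s}{2\bar j}\left(1+\sqrt{1+\frac{4\nu}{\dot s}}\right).\tag{7}$$

Equation (7) holds for all $\nu\ge\lambda_{\min}:=\min_b\lambda(b)$, which includes all $\nu\ge0$. Its right-hand side is the same transform for a Brownian motion with drift $\bar j$ and diffusion constant $\bar j^2/\dot s$ that has to fall by $\ell+\Delta$.

Suppose that $J$ changes in steps of $\pm1$, on any number of edges. Let $D_m=J(T_m)-\inf_{t\ge T_m}J(t)$ be the depth of the fall. Then

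$$\mathbb P_{\rm rec}(D\ge n)\ge e^{-n\dot s/\bar j}\quad(n\in\mathbb N),\qquad \langle D\rangle_{\rm rec}\ge\frac1{e^{\dot s/\bar j}-1}.\tag{8}$$

The depth therefore stochastically dominates a geometric variable. A uniform ring attains equality in (8) for every value of $\dot s/\bar j$.

Equation (6) shows that the *record ratio* is a lower bound on dissipation at each threshold:

$$\hat s_{\rm rec}(\ell):=\bar j\,\frac{|\ln\mathbb P_{\rm rec}(\tau<\infty)|}{\ell+\Delta}\le\dot s.\tag{9}$$

Its supremum over $\ell$ is never smaller than $\bar ja^*$, and it can exceed both bounds in (2) by an arbitrarily large factor.

### 2.2 Relation to earlier work

The closest results are the geometric law for edge currents [9] and the asymptotic bounds [6,10–12]. Equation (7) is a finite-threshold version of the bound of Ref. [12], and it implies (2). Finite thresholds were examined numerically in Ref. [7]. Garilli [13] related the times between records of an edge current to its Fano factor. Milestoning estimators [14] also use levels at a finite spacing, but work with the transition statistics between them.

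The proof borrows three standard tools. Treating $(X,J)$ as a Markov additive process and reversing time at its maximum is classical [15]. The combination of forward and backward hitting probabilities comes from transition path theory [16]. The exponential interpolation along edges is that of Scharfetter and Gummel [17]. To our knowledge, the bounds of Sec. 5 and the inequalities (6)–(9) are new.

## 3 Prelude: extreme value statistics on a ring

Consider a ring of $N\ge3$ sites, and let $J$ count the steps on all bonds. Each bond carries the same net flux $j=\bar j/N$. Hence the logarithm $a_i$ of the ratio of forward to backward flux on the bond $i-1\to i$ is positive. With $\mathcal A=\sum_ia_i$, we have $\dot s/\bar j=\mathcal A/N$.

The entropy production $S$ is an increasing function of the unwrapped position, and $e^{-S}$ is a martingale [8]. By optional stopping, the probability of ever retreating $n$ steps from site $i$ is

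$$h_i(n)=e^{-(a_i+a_{i-1}+\dots+a_{i-n+1})}.\tag{10}$$

A stationary start gives $p_-(n)=\sum_ip_{\rm ss}(i)h_i(n)$. The affinities and the stationary distribution can be chosen independently, by taking

$$k_{i-1\to i}=\frac{j}{p_{\rm ss}(i-1)(1-e^{-a_i})},\qquad k_{i\to i-1}=\frac{j}{p_{\rm ss}(i)(e^{a_i}-1)}.$$

Fix $n<N$. Let $p_{\rm ss}$ concentrate on site $0$, let $a_0$ and $a_{-n}$ tend to $\mathcal A/2$, and let the other affinities tend to zero. Then $p_-(n)\to e^{-\mathcal A/2}$ and $p_-(n+1)\to e^{-\mathcal A}$, so that

$$\frac{\hat s_{\rm inf}(n)}{\dot s}\to\frac N{2n},\qquad \frac{\hat{\hat s}_{\rm inf}(n)}{\dot s}\to\frac N2.\tag{11}$$

At any prescribed threshold, both ratios can therefore overestimate $\dot s$ by an arbitrary factor.

Records, by contrast, occur equally often at every site. Equation (10) gives

$$\langle-\ln h(n)\rangle_{\rm rec}=n\mathcal A/N=n\dot s/\bar j,\tag{12}$$

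and Jensen's inequality yields (8), with equality when all $a_i$ are equal. In a general network the state at a record is hidden and no formula like (10) is available. We will show that (12) survives as an inequality.

## 4 System setup and mathematical groundwork

### 4.1 Markov jump processes and currents

The process has rates $k_{u\to v}$, escape rates $r(u)=\sum_vk_{u\to v}$ and stationary distribution $p_{\rm ss}$. The fluxes $q_{uv}=p_{\rm ss}(u)k_{u\to v}$ satisfy $\sum_vq_{uv}=\sum_vq_{vu}$, and the microscopic affinities are $a_{uv}=\ln(q_{uv}/q_{vu})$.

A current changes by $c_{uv}=-c_{vu}\in\mathbb R$ at each jump $u\to v$. Thus

$$\bar j=\sum_{u,v}q_{uv}c_{uv},\qquad \dot s=\sum_{u,v}q_{uv}a_{uv},\qquad\Delta=\max|c_{uv}|,\tag{13}$$

where only allowed transitions are included.

The function $\lambda(b)$ is the Perron root of the matrix with off-diagonal entries $k_{u\to v}e^{-bc_{uv}}$ and diagonal entries $-r(u)$ [10]. We normalise its right eigenvector $\psi_b$ by $\min_u\psi_b(u)=1$. The function $\lambda$ is convex, exceeds $-r(u)$ for every $u$, and satisfies $\lambda(0)=0$ and $\lambda'(0)=-\bar j$.

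Since $\bar j>0$, some cycle increases $J$, and its reverse decreases $J$. Hence $\lambda(b)\to\infty$ as $b\to\infty$, and $\lambda_{\min}<0$ is attained at a positive $b$.

### 4.2 Forward and backward hitting functions

We call a pair $(u,z)$ a *node* and $z\in\mathbb R$ its height. A jump $u\to v$ takes $(u,z)$ to $(v,z+c_{uv})$. Fix $\ell\ge0$ and $\nu\ge\lambda_{\min}$, and define

$$h_\nu(u,z)=\big\langle e^{-\nu\tau}\mathbf 1_{\tau<\infty}\,\big|\,X(0)=u\big\rangle,\qquad\tau=\inf\{t\ge0:z+J(t)<0\}.\tag{14}$$

Appendix A shows that

$$h_\nu(u,z)\le\psi_b(u)e^{-bz}\qquad\text{if }b>0\text{ and }\lambda(b)\le\nu.\tag{15}$$

It also constructs a function $h\le h_\nu$, equal to $h_\nu$ when $\nu\ge0$, with the following properties:

* $0<h\le1$, and $h=1$ for $z<0$.
* $h$ is nonincreasing in $z$ and decays exponentially as $z\to\infty$.
* The ratio of its values at the two ends of a jump is uniformly bounded.
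* At every node where $h<1$,

$$\sum_vk_{u\to v}\,[h(v,z+c_{uv})-h(u,z)]=\nu\,h(u,z).\tag{16}$$

Next, let $g(u,z)$ be the probability that the time-reversed process, with rates $q_{vu}/p_{\rm ss}(u)$ for the jump $u\to v$, ever reaches a height $\ge\ell$ from $(u,z)$. This function has the mirror properties. It is positive, nondecreasing in $z$, and equal to one for $z\ge\ell$. It decays exponentially as $z\to-\infty$, has bounded ratios across jumps, and satisfies

$$\sum_vq_{vu}\,[g(v,z+c_{uv})-g(u,z)]=0\qquad(z<\ell).\tag{17}$$

### 4.3 The distribution at a record

Measure heights as $z=J-m+\ell$, so that the record level is at height $\ell$ and the fall ends below height $0$. A jump into the region $z\ge\ell$ sets the record if the past trajectory has never been there. Accordingly, the node occupied at time $T_m$ has the density

$$\mu(u,z)=\frac1{\bar j}\sum_vq_{vu}\,[1-g(v,z+c_{uv})],\qquad z\ge\ell,\tag{18}$$

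which vanishes for $z\ge\ell+\Delta$. Appendix B proves that the average (5) is the average over trajectories started from $\mu$.

### 4.4 Interpolation along the edges

Choose one orientation $u\to v$ for each edge. A *link* joins the nodes $(u,z)$ and $(v,z+c_{uv})$. We parametrise it by $\rho\in[0,1]$, denote $\partial_\rho$ by a prime, and write $f_0,f_1$ for the end values of a function $f$. With $a=a_{uv}$, we extend $h$ and $g$ along links by

$$h=h_0+(h_1-h_0)\frac{1-e^{-a\rho}}{1-e^{-a}},\qquad g=g_0+(g_1-g_0)\frac{e^{a\rho}-1}{e^{a}-1}.\tag{19}$$

The interpolation is linear when $a=0$. These are convex combinations with weights independent of $z$, so monotonicity and exponential decay in $z$ persist at each $\rho$. Moreover, $h'/h$ and $g'/g$ are bounded.

Let $\omega=(q_{uv}-q_{vu})/a_{uv}>0$, with $\omega=q_{uv}$ if $a_{uv}=0$. Then $\dot s=\sum_{\rm edges}\omega a^2$. For a function $F$ on links, set

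$$[\![F]\!]=\sum_{\rm edges}\omega\int_{-\infty}^\infty dz\int_0^1d\rho\;F.\tag{20}$$

This bracket is invariant under translations in $z$.

Differentiating (19) gives $h''=-ah'$ and

$$\omega h'(0)=q_{uv}(h_1-h_0),\qquad\omega h'(1)=q_{vu}(h_1-h_0),\qquad\omega\,(ag-g')=q_{uv}g_0-q_{vu}g_1,\tag{21}$$

where the last relation holds for all $\rho$.

Two rules of summation by parts follow. In both, $f$ is defined at the nodes and continued smoothly along the links.

First, $(af-f')h'=-(fh')'$. We integrate over $\rho$, collect the end terms at each node with (21), and use (16). If $f$ vanishes at all nodes where $h=1$, this gives

$$[\![(af-f')h']\!]=\nu\sum_up_{\rm ss}(u)\int dz\,f(u,z)h(u,z).\tag{22}$$

Second, $\omega(ag-g')$ is a flux that is constant along each link. By (17) and stationarity, it is conserved at every node with $z<\ell$. If $f$ vanishes at all nodes with $z\ge\ell$, then

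$$[\![(ag-g')f']\!]=0.\tag{23}$$

These rearrangements are valid when $fh$, respectively $fg$, is integrable in $z$, because the ratios across jumps are bounded. This condition holds in each use below.

## 5 Quadratic bounds associated with a current

Put $L=\ell+\Delta$ and introduce the translated functions

$$H(u,z)=h(u,z-L),\qquad G(u,z)=g(u,z+L),\tag{24}$$

extended along links in the same way. Then $h\le H\le1$ and $g\le G\le1$. Denote the logarithmic derivatives by

$$\xi=-h'/h,\qquad\Xi=-H'/H,\qquad\gamma=g'/g,\qquad\Gamma=G'/G.$$

For $0<\eta<2$, let $W=H^\eta-h^\eta\ge0$.

Each of $W$ and $G-g$ is the difference between a monotone profile of total height one and its translate by $L$. Each therefore integrates over $z$ to $L$, at every state and at every point of every edge. Hence

$$[\![(G-g)a^2]\!]=[\![Wa^2]\!]=L\dot s.\tag{25}$$

This is the step through which the stationary dissipation rate enters a finite-threshold problem.

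### 5.1 The backward function

We claim that

$$[\![(G-g)(a-\Gamma)^2+g(\gamma-\Gamma)^2]\!]=L\dot s.\tag{26}$$

Expanding the squares shows that the integrand equals

$$(G-g)a^2+2g(a-\gamma)\Gamma-2G(a-\Gamma)\Gamma+(g\gamma^2-G\Gamma^2).$$

The first term gives $L\dot s$ by (25). The second gives zero by (23) with $f=\ln G$. After translation the third becomes $-2g(a-\gamma)\gamma$, which gives zero by (23) with $f=\ln g$. The last gives zero by translation invariance.

In both uses of (23), $f$ vanishes at nodes with $z\ge\ell$, and $|fg|\le g|\ln g|$ is integrable. This proves (26).

### 5.2 The forward function

We claim that

$$[\![H^\eta(\xi-\Xi)^2]\!]\le\frac L\eta\left(2\nu+\frac{\dot s}{2-\eta}\right).\tag{27}$$

Since $h\le H\le1$, the function $f=W/h$ vanishes wherever $h=1$. Equation (22) therefore gives

$$[\![W'\xi+W\xi^2-aW\xi]\!]=\nu L.\tag{28}$$

Translation invariance gives $[\![H^\eta\Xi^2]\!]=[\![h^\eta\xi^2]\!]$. Also $W'=\eta(h^\eta\xi-H^\eta\Xi)$. Using these two facts and then (28),

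$$
\begin{aligned}
[\![H^\eta(\xi-\Xi)^2]\!]&=[\![W\xi^2]\!]+\frac2\eta[\![W'\xi]\!]\\
&=\frac1\eta\Big(2\nu L+[\![W\,\big(2a\xi-(2-\eta)\xi^2\big)]\!]\Big).
\end{aligned}\tag{29}
$$

Finally, $2a\xi-(2-\eta)\xi^2\le a^2/(2-\eta)$, and (25) yields (27).

The left-hand side of (27) is nonnegative for all $\eta\in(0,2)$. Letting $\eta\to0$ shows that $\nu\ge-\dot s/4$, so $\beta(\nu)$ is real.

## 6 Statistics of infima after a record

### 6.1 Infimum law for generic currents

Define

$$K=(1-g)a+g\gamma.\tag{30}$$

By (21), $\omega K=q_{uv}(1-g_0)-q_{vu}(1-g_1)$. This is the net flux of trajectories that have not yet reached height $\ell$, and it is constant along each link.

The total flux into the node $(u,z)$ is

$$\sum_v\big\{q_{vu}[1-g(v,z+c_{uv})]-q_{uv}[1-g(u,z)]\big\}.$$

It vanishes for $z<\ell$ by (17), and equals $\bar j\mu(u,z)$ for $z\ge\ell$ by (18). Since $\xi=(-\ln h)'$, summation by parts gives

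$$\bar j\,\langle-\ln h\rangle_{\rm rec}=[\![K\xi]\!].\tag{31}$$

Now $K=0$ on links with both ends at height $\ge\ell$, and $\xi=0$ on links with both ends below $0$. Let $\mathcal S$ be the set of remaining links. Both ends of a link in $\mathcal S$ have heights in $[-\Delta,\ell+\Delta)$. Hence on $\mathcal S$ we have $H=G=1$ and $\Xi=\Gamma=0$.

By convexity, $K^2\le(1-g)a^2+g\gamma^2$. On $\mathcal S$ the right-hand side is the integrand of (26), and $\xi^2$ is the integrand of (27). Both integrands are nonnegative on all other links. The Cauchy-Schwarz inequality therefore gives

$$\big(\bar j\langle-\ln h\rangle_{\rm rec}\big)^2\le[\![\mathbf 1_{\mathcal S}K^2]\!]\,[\![\mathbf 1_{\mathcal S}\xi^2]\!]\le L^2\,\frac{\dot s}\eta\left(2\nu+\frac{\dot s}{2-\eta}\right).\tag{32}$$

It remains to choose $\eta$. The number $B=\bar j\beta(\nu)$ satisfies $B^2=\dot s(B+\nu)$ and $B\ge\dot s/2$.

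If $\nu>-\dot s/4$, take $\eta=2-\dot s/B\in(0,2)$. Then

$$2\nu+\frac{\dot s}{2-\eta}=2\nu+B=\frac{\eta B^2}{\dot s},$$

so the right-hand side of (32) equals $L^2B^2$. If $\nu=-\dot s/4$, the same value is reached as $\eta\to0$. Since $h\le h_\nu$, we obtain

$$\langle-\ln h_\nu\rangle_{\rm rec}\le(\ell+\Delta)\,\beta(\nu).\tag{33}$$

The left-hand side of (7) equals $\langle h_\nu\rangle_{\rm rec}$. Jensen's inequality now proves (7), and $\nu=0$ gives (6).

### 6.2 Currents with unit jumps

Let $c_{uv}\in\{0,\pm1\}$, so that $\Delta=1$, and take $\ell=n-1$. Then $J(T_m)=\lceil m\rceil$. Because $J$ is an integer, the condition $J<m-n+1$ is equivalent to $J\le\lceil m\rceil-n$.

Thus $\tau_m<\infty$ is the event $D_m\ge n$, and (6) becomes the first inequality in (8). Summing over $n\ge1$ gives the second.

By (12), every ring attains equality in (33) at $\nu=0$ and integer $\ell$. The uniform ring also attains equality in (6), including at $\ell=0$. Neither the rate $\dot s/\bar j$ nor the offset $\Delta$ can therefore be reduced in general.

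### 6.3 Large thresholds

Take $b>0$ and $\nu=\lambda(b)$. By (15), the left-hand side of (7) is at most $e^{-b\ell}\max_u\psi_b(u)$. Letting $\ell\to\infty$ gives

$$b\le\beta(\lambda(b)),\tag{34}$$

which is the negative-threshold bound of Ref. [12]. Since $\bar j\beta(\nu)\le\dot s+\nu$, it follows that $\dot s\ge b\bar j-\lambda(b)$, which is (2).

The choice $b=a^*$ also shows that

$$\liminf_{\ell\to\infty}\hat s_{\rm rec}(\ell)\ge\bar ja^*.\tag{35}$$

### 6.4 Edge currents

Let $J$ be the current through one edge $x\to y$. Every forward jump, including one that sets a record, lands in $y$. It is later undone with probability $\mathbb P_{\rm rec}(D\ge1)$. Every backward jump undoes exactly one forward jump, so $q_{yx}=q_{xy}\,\mathbb P_{\rm rec}(D\ge1)$.

After the first backward step the process is in $x$. From there it falls a further $n-1$ units with probability $e^{-(n-1)a^*}$ [9]. Hence

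$$\hat s_{\rm rec}(n-1)=\bar j\,\frac{a_{xy}+(n-1)a^*}n.\tag{36}$$

The record ratio thus interpolates between the passive and informed partial entropy production rates, $\bar ja_{xy}\le\bar ja^*$ [18]. If the current is known to be an edge current, the modified ratio of Ref. [9] remains preferable. The record ratio is valid without that knowledge.

## 7 Illustration for a motor with an idle mode

Consider a motor on a ring of three sites, with two hidden modes:

* In mode 1 it steps forwards at rate $k_+$ and backwards at rate $k_-<k_+$.
* In mode 2 it steps in each direction at rate $\kappa$.
* It changes mode at rate $\epsilon$, without moving.

The observed current counts all steps, so it is a sum of six edge currents. The stationary distribution is uniform, and

$$\bar j=\frac{k_+-k_-}2,\qquad\dot s=\bar jA,\qquad A=\ln\frac{k_+}{k_-}.$$

The generating functions of the two modes are

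$$\lambda_1(b)=k_+(e^{-b}-1)+k_-(e^b-1),\qquad\lambda_2(b)=2\kappa(\cosh b-1).$$

We show that, as $\epsilon\to0$ with the other rates fixed,

$$e^{-nA}\le\mathbb P_{\rm rec}(D\ge n)\le e^{-nA}+O(\sqrt\epsilon).\tag{37}$$

The lower bound is (8). For the upper bound we separate the records by mode.

Visits to mode 2 begin at rate $\epsilon/2$. By Doob's $L^2$ inequality, each raises the running maximum on average by at most $2\sqrt{2\kappa/\epsilon}$. The fraction of levels first reached in mode 2 is therefore at most $\sqrt{2\kappa\epsilon}/\bar j$.

For a record set in mode 1, a fall of $n$ steps before the next change of mode has probability at most $e^{-nA}$. To bound later falls, choose $b>0$ with $\lambda_2(b)=\epsilon/2$. Then $b\sim\sqrt{\epsilon/2\kappa}$ and $\lambda_1(b)\sim-2\bar jb$, so $\lambda_1(b)\le-\epsilon$ for small $\epsilon$.

Let $\psi=1$ in mode 1 and $\psi=2$ in mode 2. The process $\psi(X)e^{-bJ}$ is then a supermartingale. If the motor has advanced by $Z$ when it changes mode, a later fall has probability at most $2e^{-bZ}$. The average of this quantity is

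$$\frac{2\epsilon}{\epsilon-\lambda_1(b)}=O(\sqrt\epsilon),$$

which proves (37).

## 8 Estimating the entropy production rate at finite thresholds

### 8.1 Estimators based on records

The results above give three lower bounds on $\dot s$.

1. The *record ratio* (9) applies to all currents. One may take $\ell=0$, so the event to be sampled need not be rarer than $e^{-\Delta\dot s/\bar j}$. Any upper bound on the jump size can be used for $\Delta$.

2. For unit jumps, the *mean depth* gives a bound without any threshold:
$$\dot s\ge\bar j\ln\left(1+\frac1{\langle D\rangle_{\rm rec}}\right).$$

3. The *duration of the fall* can be used as well. For $\nu>0$, let $\alpha=-(\ell+\Delta)^{-1}\ln\langle e^{-\nu\tau}\mathbf 1_{\tau<\infty}\rangle_{\rm rec}$. Equation (7) gives
$$\dot s\ge\frac{(\bar j\alpha)^2}{\bar j\alpha+\nu}.$$
Following the current for only a time $t$ after each record changes the average in $\alpha$ by at most $e^{-\nu t}$.

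### 8.2 Comparison in the motor model

For the model of Sec. 7, $\lambda(b)$ is the largest eigenvalue of the symmetric $2\times2$ matrix with diagonal entries $\lambda_i(b)-\epsilon$ and off-diagonal entries $\epsilon$. The Rayleigh quotient of the vector $(1,1)$ gives

$$\lambda(b)\ge\tfrac12[\lambda_1(b)+\lambda_2(b)]\ge-b\bar j+\tfrac12\kappa b^2.$$

So (3) remains true with $2\bar j^2/\kappa$ in place of $\dot s$. No estimate deduced from (3), including those from (2) and (34), can exceed this value.

The same holds for the other two estimators compared in Ref. [9]. Conditioning on the history of the mode gives $\operatorname{Var}J(t)\ge\kappa t$. Hence, at every $t$,

$$\hat s_{\rm TUR}=\frac{2\bar j^2t}{\operatorname{Var}J(t)}\le\frac{2\bar j^2}\kappa.$$

The naive Kullback-Leibler estimator, which uses only the rates of forward and backward steps, is

$$\hat s_{\rm KL}=\bar j\ln\frac{k_++\kappa}{k_-+\kappa}\le\frac{2\bar j^2}\kappa.$$

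These upper bounds hold for all $\epsilon$. On the other hand, (37) gives $\hat s_{\rm rec}(n-1)\to\dot s$ as $\epsilon\to0$, for each fixed $n$.

Given any $\delta>0$, we can therefore choose first $\kappa$ large and then $\epsilon$ small, so that

$$\hat s_{\rm rec}(0)\ge(1-\delta)\dot s,\qquad\max\{\bar ja^*,\ \mathcal I(-\bar j),\ \hat s_{\rm TUR},\ \hat s_{\rm KL}\}\le\delta\dot s.\tag{38}$$

The idle mode dominates the total step count and the deep excursions of this motor, but it sets almost none of the records.

## 9 Discussion

The geometric law of edge currents has a counterpart for every current, in the form of a sharp inequality for the infimum after a record. It resolves the infinite threshold problem posed in Ref. [9] and contains the asymptotic bounds (2) and (34) as limits. Equation (38) shows that a finite threshold can also be much more informative than an infinite one.

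The result has limits. It gives no information when the current stalls, and it weakens when the current has rare large jumps. We make no general comparison with waiting-time estimators [19,20], which use different information, and we have not analysed the statistical error on finite trajectories.

The constants in (6) and (7) do not depend on the number of states. This suggests that both inequalities hold for overdamped diffusions with $\Delta=0$, but we have not proved this.

## A Construction of the hitting functions

Since $\nu\ge\lambda_{\min}>-r(u)$, the operator

$$(\mathcal Kf)(u,z)=\frac1{r(u)+\nu}\sum_vk_{u\to v}f(v,z+c_{uv})$$

preserves positivity and order.

Start from $f^{(0)}=\mathbf 1_{z<0}$. Set $f^{(n+1)}=1$ for $z<0$ and $f^{(n+1)}=\mathcal Kf^{(n)}$ for $z\ge0$. Then $f^{(n)}$ is the contribution to (14) of trajectories that fall below zero within $n$ jumps, so $f^{(n)}\uparrow h_\nu$.

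Let $b>0$ and $\lambda(b)\le\nu$. The function $F=\psi_b(u)e^{-bz}$ satisfies $F\ge1$ for $z<0$, and

$$\mathcal KF=\frac{r(u)+\lambda(b)}{r(u)+\nu}\,F\le F.$$

Induction gives $f^{(n)}\le F$, which proves (15). At least one such $b$ exists, namely the minimiser of $\lambda$.

Now repeat the iteration with $\min\{1,\mathcal Kf\}$ in place of $\mathcal Kf$. The iterates increase with $n$, are nonincreasing in $z$, and lie below $f^{(n)}$. Their limit $h$ is thus nonincreasing in $z$, satisfies $h\le\min\{1,h_\nu\}$, and solves

$$h=\min\{1,\mathcal Kh\}\qquad(z\ge0).$$

This gives (16) wherever $h<1$. For $\nu\ge0$ the truncation has no effect, and $h=h_\nu$.

From every node, a finite path leads below height zero, by repeating a cycle that decreases $J$. Hence $h>0$.

If $h(u,z)<1$, Eq. (16) gives $k_{u\to v}h(v,z+c_{uv})\le[r(u)+\nu]h(u,z)$. If $h(u,z)=1$, then $h(v,z+c_{uv})\le h(u,z)$. The ratio across a jump is therefore bounded above. Applying this to the reverse jump bounds it below.

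For $g$, apply the same construction with $\nu=0$ to the time-reversed process. Use the current $-J$, whose mean rate under that process is $\bar j$, and the height $\ell-z$. The boundary point now belongs to the target set, which changes none of the arguments.

## B Averages over records

Extend the stationary process to all $t\in\mathbb R$. Since $J(t)/t\to\bar j$ as $t\to\pm\infty$, the running maximum $M(t)=\sup_{t'\le t}J(t')$ is finite and $M(t)/t\to\bar j$ as $t\to\infty$. For $m>M(0)$, the time $T_m$ is the first time in the entire history at which the level $m$ is reached.

Let $F_m\ge0$ be a functional of the trajectory of $(X,J-m+\ell)$ from time $T_m$ onwards. Let $\bar F(u,z)$ be its mean given the initial node, and assume that $\bar F$ is bounded for $\ell\le z<\ell+\Delta$. This covers all the functionals used above.

The quantity

$$R(t)=\int_{M(0)}^{M(t)}F_m\,dm$$

is an additive functional of a stationary ergodic process. By Birkhoff's theorem, $R(t)/t\to\langle R(1)\rangle_{\rm ss}$ almost surely.

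To compute this mean, we assign each level to the jump that first reaches it. Jumps $v\to u$ occur at rate $q_{vu}$. Given such a jump at time $t$, the past is the time-reversed process started from $v$, the future is the process started from $u$, and the two are independent.

Put $z=J(t)-m+\ell$. The jump is the first to reach $m$ exactly when $z\ge\ell$ and the reversed trajectory from $(v,z+c_{uv})$ never reaches height $\ell$. The latter event has probability $1-g(v,z+c_{uv})$. Integrating over $m$ gives

$$\langle R(1)\rangle_{\rm ss}=\bar j\sum_u\int_\ell^\infty dz\,\mu(u,z)\bar F(u,z).$$

The choice $F=1$ shows that $\mu$ is normalised.

Dividing by $M(t)/t\to\bar j$ proves that (5) converges to the average over $\mu$. Levels between successive values of $M$ are covered by the monotonicity of $R$, and the bounded set of levels below $M(0)$ does not affect the limit. The convergence is almost sure and $p_{\rm ss}>0$, so it holds for every initial state.

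Finally, suppose that the observation stops at time $t$. Among the levels already reached, only those above $\inf_{t'\ge t}J(t')$ can have a fall that is still to come. They fill an interval of length $o(t)$. The observed fraction of levels followed by a fall therefore converges to $\mathbb P_{\rm rec}(\tau<\infty)$.
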